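\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[A short proof of divergence over fractals]{A short proof of divergence over fractals for the periodic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha\in(0,d]$ and
\[ s<\frac{d}{2(d+1)}(d+1-\alpha). \]
By a theorem of Eceizabarrena and Luc\`a, some solution to the Schr\"odinger equation with datum in $H^s(\T^d)$ diverges as $t\to0$ on a set of Hausdorff dimension $\alpha$. We give a short, self-contained proof that treats all $d\geq1$ and all $\alpha$ at once. It uses only geometric sums, the expansion of an integer in base $m$, and the natural measure on a Cantor set.
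\end{abstract}

\maketitle

\section{Introduction}

Carleson's problem asks which Sobolev regularity $s$ guarantees that the Schr\"odinger evolution $e^{it\Delta}f$ of each $f\in H^s$ tends to $f$ almost everywhere as $t\to0$. On $\R^d$ the critical exponent is $\frac{d}{2(d+1)}$. This is due to Carleson \cite{Ca} and Dahlberg and Kenig \cite{DK} for $d=1$, and to Bourgain \cite{Bo}, Du, Guth and Li \cite{DGL} and Du and Zhang \cite{DZ} for $d\geq2$.

On $\T^d=(\R/2\pi\Z)^d$, convergence holds for $s>\frac{d}{d+2}$ and fails for $s<\frac{d}{2(d+1)}$; see \cite{MV,WZ,CLS}. For $d\geq2$, Cen, Gao and Zhang \cite{CGZ} and Gottlieb Fenves and Tan \cite{GT} recently showed that it fails for all $s<\frac{d}{d+2}$. As far as we know, the gap remains when $d=1$.

A finer question, studied on $\R^d$ in \cite{SS,BBCR}, is how large the Hausdorff dimension of the divergence set can be. In the periodic case, Eceizabarrena and Luc\`a gave a lower bound in the main theorem of their article \cite[Theorem 1.1]{EL}. Our purpose is to give a simple proof of that theorem, in the following slightly more precise form.

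\begin{theorem}\label{MainThm}
Suppose that $d\geq1$, $0<\alpha\leq d$ and
\begin{equation}\label{Range}
0\leq s<s_\alpha:=\frac{d}{2(d+1)}(d+1-\alpha).
\end{equation}
One can find $f\in H^s(\T^d)$ and a compact set $\Gamma\subset\T^d$ with $0<\mathcal H^\alpha(\Gamma)<\infty$ such that
\begin{equation}\label{Divergence}
\limsup_{t\to0^+}|e^{it\Delta}f(x)|=\infty\qquad\text{for every }x\in\Gamma.
\end{equation}
In particular $\dim_{\mathcal H}\Gamma=\alpha$, and $\Gamma$ has positive Lebesgue measure if $\alpha=d$.
\end{theorem}

\begin{remark}
As in \cite{EL}, $e^{it\Delta}f(x)$ denotes the pointwise limit of the partial Fourier sums over cubes, wherever this limit exists. For each $x\in\Gamma$ we exhibit times $t_j\to0^+$ at which it exists and for which $|e^{it_j\Delta}f(x)|\to\infty$.
\end{remark}

We know of two earlier proofs of divergence on sets of dimension $\alpha$ in the range \eqref{Range}. The one in \cite{EL} evolves Dirichlet kernels to rational times with many different denominators. It needs Gauss sums and two van der Corput tests to estimate the solution, a variant of the Jarn\'ik--Besicovitch theorem to find the dimension, and a maximal inequality for fractal measures to pass to the limit in the partial sums. The one in \cite{GT} is restricted to $d\geq2$, where it reaches the larger and optimal exponent $\frac{d}{2(d+2)}(d+2-\alpha)$, which we do not recover. It draws its frequencies from the arithmetic of $\mathbb Q(i)$ and its extensions. It then obtains the datum from the Banach principle and the maximal inequality of \cite{EL}, or from Stein's maximal principle when $\alpha=d$. None of these tools is needed below.

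We work with trigonometric polynomials whose frequencies have size at most $1/\delta$ and lie in
\[
q\Z^d+v,\qquad\text{where}\quad q=m^d,\quad v=(m^{d-1},\dots,m,1).
\]
At times in $q^{-2}\Z$ their evolution is, in modulus, a translation. Two observations then drive the proof. First, expanding an integer in base $m$ shows that the peaks, which have width $\delta$, visit each of the $q^{d+1}$ cubes of a regular grid. No Diophantine approximation is therefore required, and the exponent $s_\alpha$ comes from the balance $q^{d+1}\delta^\alpha\simeq1$. Second, at times in $q^{-1}\Z$ the peaks are back where they started. So if we add such polynomials with $q_j^2$ dividing $q_{j+1}$, then at the times used by one term all the later terms are in their initial position, where they are easy to avoid. This controls the tail of the series and proves its convergence in a single step.

Several ingredients are borrowed. Data with frequencies on a lattice appear in \cite{BBCRV}. The idea of setting them in motion by a modulation is due to Luc\`a and Rogers \cite{LR}, who find a suitable velocity by an ergodic argument. Galilean invariance was used on the torus in \cite[Proposition 3.2]{CLS} to disprove the maximal estimate, and cosets of lattices also underlie \cite{CGZ,GT}. Vectors like our $v$ are familiar from Korobov's lattice rules for numerical integration \cite{SJ}. The splitting of the series into earlier, current and later terms follows \cite{EL}. The mass distribution argument is standard \cite[Chapter 4]{Fa}, and our version is close to that in \cite[Section 3]{GT}. What we add are the two observations above.

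Section~\ref{SecPrelim} fixes the notation and studies a single polynomial. In Section~\ref{SecProof} we construct $f$ and $\Gamma$ and prove \eqref{Divergence}, and in Section~\ref{SecDim} we measure $\Gamma$.

\section{Preliminaries}\label{SecPrelim}

Replacing $(x,t)$ by $(2\pi x,2\pi t)$, we work from now on in $\R^d/\Z^d$. With $e(\theta)=e^{2\pi i\theta}$, we write
\[
S_N(t)f(x)=\sum_{\xi\in\Z^d\cap[-N,N]^d}\widehat f(\xi)\,e(\xi\cdot x-|\xi|^2t),
\]
and we keep the notation $e^{it\Delta}f(x)$ for $\lim_{N\to\infty}S_N(t)f(x)$. We build $\Gamma$ inside $[0,1]^d$. The projection of this cube to the torus is a local isometry and at most $2^d$-to-one, so it preserves the property $0<\mathcal H^\alpha(\Gamma)<\infty$.

A \emph{power of $3$} is a number $3^b$ with $b\in\Z$. A \emph{triadic cube} of side $3^b$ is a set $3^b(p+[0,1]^d)$ with $p\in\Z^d$. The constants implicit in $\lesssim$ depend only on $d$ and $s$, and $\|\theta\|$ is the distance from $\theta\in\R$ to $\Z$.

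The only exponential sum we need is
\[
D_L(\theta)=\Big|\sum_{n=1}^Le(n\theta)\Big|=\Big|\frac{\sin\pi L\theta}{\sin\pi\theta}\Big|.
\]
Since $2\|\theta\|\leq|\sin\pi\theta|\leq\pi\|\theta\|$, it satisfies
\begin{equation}\label{Geometric}
D_L(\theta)\leq\min\Big(L,\frac1{2\|\theta\|}\Big),\qquad\text{and}\qquad D_L(\theta)\geq\frac L2\quad\text{if }\|\theta\|\leq\frac1{2L}.
\end{equation}

The following lemma contains the two observations from the introduction.

\begin{lemma}\label{Block}
Let $m\geq3$ be a power of $3$, and set $q=m^d$ and $\rho=1/(qm)$. Let $\delta\leq\rho$ be a power of $3$. There is a trigonometric polynomial $g$, with no frequency in $[-q,q]^d$, such that
\begin{equation}\label{Size}
\sup_{x,t}|e^{it\Delta}g(x)|\leq1,\qquad\|g\|_{H^s}\lesssim q^{d/2}\,\delta^{d/2-s},
\end{equation}
and the following hold.
\begin{itemize}
\item[(a)] For every triadic cube $Q$ of side $\rho$ there are a triadic cube $Q^*\subset Q$ of side $\delta$ and a time $t\in q^{-2}\Z\cap(0,1/q]$ such that $|e^{it\Delta}g|\geq2^{-d}$ on $Q^*$.
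\item[(b)] If $t\in q^{-1}\Z$, then $|S_N(t)g(x)|\leq 2/(m\|qx_1\|)$ for all $N$ and $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $M=1/(3q\delta)$ is a power of $3$ with $M\geq m/3$, hence an integer. Define
\[
g(x)=M^{-d}\sum_{n\in\{1,\dots,M\}^d}e\big((qn+v)\cdot x\big),\qquad v=(m^{d-1},\dots,m,1).
\]
This polynomial has $M^d$ coefficients equal to $M^{-d}$, and the coordinates of its frequencies lie in $(q,1/\delta]$. Thus $|e^{it\Delta}g|\leq1$ and $\|g\|_{H^s}\lesssim M^{-d/2}\delta^{-s}$, which gives \eqref{Size}.

If $q^2t\in\Z$, then $|qn+v|^2t\equiv2qt\,n\cdot v+|v|^2t \pmod 1$, so the phase is linear in $n$ and
\begin{equation}\label{Translation}
|S_N(t)g(x)|=\prod_{\ell=1}^d\frac{D_{L_\ell}(qx_\ell-2qtv_\ell)}{M}.
\end{equation}
Here $L_\ell$ counts the $n_\ell\in\{1,\dots,M\}$ with $qn_\ell+v_\ell\leq N$, so $L_\ell=M$ for large $N$. Every factor is at most $1$. If $qt\in\Z$, then by \eqref{Geometric} the first factor is at most $1/(2M\|qx_1\|)$, and (b) follows.

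To prove (a), note that $qQ$ is a translate by a vector of $\Z^d$ of a cube
\[
\prod_{\ell=1}^d\Big[\frac{a_\ell}m,\frac{a_\ell+1}m\Big],\qquad a_\ell\in\{0,\dots,m-1\}.
\]
Since $q$ is odd, there is $r\in\{1,\dots,q\}$ with
\[
2r\equiv a_1+a_2m+\dots+a_dm^{d-1}\pmod q.
\]
Take $t=r/q^2$. Then $2qtv_\ell=2r/m^\ell$ has fractional part
\[
\frac{a_\ell}m+\frac{a_{\ell-1}}{m^2}+\dots+\frac{a_1}{m^\ell}\in\Big[\frac{a_\ell}m,\frac{a_\ell+1}m\Big),
\]
so some $y\in Q$ satisfies $qy-2qtv\in\Z^d$. Let $Q^*\subset Q$ be a triadic cube of side $\delta$ containing $y$. For $x\in Q^*$ we have $\|qx_\ell-2qtv_\ell\|\leq q\delta=1/(3M)$. By \eqref{Geometric}, each factor in \eqref{Translation} is then at least $1/2$ for large $N$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{SecProof}

\subsection*{The datum and the set}
Fix $\lambda=2^{d+2}$. We construct polynomials $g_j$ and nested sets $F_j$, where $F_j$ is a union of $K_j$ triadic cubes of side $\delta_j$ and
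\begin{equation}\label{Balance}
1\leq K_j\delta_j^\alpha<3^\alpha.
\end{equation}
Start with $F_0=[0,1]^d$ and $K_0=\delta_0=1$.

Given $F_{j-1}$, let $m_j$ be a large power of $3$, and put $q_j=m_j^d$ and $\rho_j=1/(q_jm_j)$. Cut $F_{j-1}$ into triadic cubes of side $\rho_j$. Their number is
\begin{equation}\label{Count}
K_j=K_{j-1}(\delta_{j-1}/\rho_j)^d=K_{j-1}\delta_{j-1}^d\,q_j^{d+1}.
\end{equation}
Let $\delta_j$ be the smallest power of $3$ with $K_j\delta_j^\alpha\geq1$, so that \eqref{Balance} holds. As $\alpha\leq d$, we have $K_j\rho_j^\alpha\geq K_{j-1}\delta_{j-1}^\alpha\geq1$, and hence $\delta_j\leq\rho_j$. We may thus apply Lemma~\ref{Block} to $m_j$ and $\delta_j$. Call the resulting polynomial $g_j$, and form $F_j$ by replacing each of the $K_j$ cubes $Q$ with its subcube $Q^*$.

We now specify how large $m_j$ is. By \eqref{Balance} and \eqref{Count} we have $q_j\leq C_j\delta_j^{-\alpha/(d+1)}$, so \eqref{Size} gives
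\[
\|g_j\|_{H^s}\leq C_j'\,\delta_j^{\frac d2-\frac{d\alpha}{2(d+1)}-s}=C_j'\,\delta_j^{s_\alpha-s},
\]
where $C_j$ and $C_j'$ do not depend on $m_j$. Since $s<s_\alpha$ and $\delta_j\leq1/m_j$, this tends to zero as $m_j\to\infty$. We choose $m_j$ so large that
\begin{equation}\label{Choice}
\|g_j\|_{H^s}\leq(2\lambda)^{-j},\qquad m_j\geq(6\lambda)^j,\qquad q_j\geq\delta_{j-1}^{-2}.
\end{equation}
The last condition implies $q_{j+1}\geq q_j^2$, so $q_j^2$ divides $q_k$ whenever $k>j$.

Finally, define
\[
f=\sum_{j\geq1}\lambda^jg_j,\qquad\Gamma=\bigcap_{j\geq1}(F_j\setminus B_j),\qquad\text{where}\quad B_j=\big\{x:\|q_jx_1\|<3^{-j-1}\big\}.
\]
The series converges in $H^s$ by \eqref{Choice}, and $\Gamma$ is compact.

\subsection*{Proof of \eqref{Divergence}}
Let $x\in\Gamma$ and $j\geq1$. The point $x$ lies in one of the cubes $Q^*$ of $F_j$. Let $t_j\in q_j^{-2}\Z\cap(0,1/q_j]$ be the time that Lemma~\ref{Block}(a) attaches to that cube. Then
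\[
\begin{array}{rll}
\text{(i)}&\lambda^j|e^{it_j\Delta}g_j(x)|\geq2^{-d}\lambda^j,&\\[3pt]
\text{(ii)}&\lambda^k|e^{it_j\Delta}g_k(x)|\leq\lambda^k&\text{for }k<j,\\[3pt]
\text{(iii)}&\lambda^k|S_N(t_j)g_k(x)|\leq6\cdot2^{-k}&\text{for }k>j\text{ and all }N.
\end{array}
\]
Indeed, (i) holds by the choice of $t_j$, and (ii) is part of \eqref{Size}. For (iii), we have $t_j\in q_k^{-1}\Z$ because $q_j^2$ divides $q_k$. Since $x\notin B_k$, Lemma~\ref{Block}(b) bounds the left-hand side by $6(3\lambda)^k/m_k$, which is at most $6\cdot2^{-k}$ by \eqref{Choice}.

For each $N$ we have $S_N(t_j)f(x)=\sum_k\lambda^kS_N(t_j)g_k(x)$, with only finitely many nonzero terms. By (iii) and dominated convergence for series, the limit as $N\to\infty$ exists and can be taken term by term. As $\sum_{k<j}\lambda^k\leq2\lambda^{j-1}=2^{-d-1}\lambda^j$, we conclude that
\[
|e^{it_j\Delta}f(x)|\geq2^{-d-1}\lambda^j-6.
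\]
Since $0<t_j\leq1/q_j\to0$, this proves \eqref{Divergence}.

\begin{remark}
At time $0$, the bound in (iii) holds for every $k\geq1$. Hence the partial Fourier sums of $f$ converge uniformly on $\Gamma$, and the datum itself is well defined and bounded there.
\end{remark}

\section{The dimension of $\Gamma$}\label{SecDim}

It remains to check that $0<\mathcal H^\alpha(\Gamma)<\infty$.

\subsection{Upper bound}
The $K_j$ cubes of $F_j$ cover $\Gamma$, and $\delta_j\to0$. Hence \eqref{Balance} gives $\mathcal H^\alpha(\Gamma)\leq(3\sqrt d)^\alpha$.

\subsection{Lower bound}
Starting from $Q_0^*=[0,1]^d$, choose $Q_j$ uniformly at random among the triadic subcubes of $Q_{j-1}^*$ of side $\rho_j$, and let $Q_j^*\subset Q_j$ be the corresponding cube of $F_j$. Each of the $K_j$ possible cubes $Q_j$ occurs with probability $1/K_j$. The chosen cubes shrink to a point, whose distribution we call $\mu$.

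We first show that $\Gamma$ carries most of $\mu$. By \eqref{Choice}, $Q_{j-1}^*$ is a union of triadic cubes of side $1/q_j$. On each of them, $q_jx_1$ runs over a unit interval with integer endpoints, which the cubes of side $\rho_j$ divide into $m_j$ equal parts. Also by \eqref{Choice}, $3^{j+1}$ divides $m_j$. Thus $Q_j$ meets $B_j$ with probability exactly $2\cdot3^{-j-1}$, and
\begin{equation}\label{Mass}
\mu(\Gamma)\geq1-\sum_{j\geq1}2\cdot3^{-j-1}=\frac23.
\end{equation}

Next, let $U$ be a closed set of diameter at most $r\in(0,1)$, and take $j$ with $\delta_j\leq r<\delta_{j-1}$. The set $U$ meets at most $(2+r/\rho_j)^d$ triadic cubes of side $\rho_j$. Therefore, by \eqref{Count} and \eqref{Balance},
\[
\mu(U)\lesssim\frac1{K_j}+\frac{r^d}{K_j\rho_j^d}=\frac1{K_j}+\frac{r^d}{K_{j-1}\delta_{j-1}^d}\leq\delta_j^\alpha+r^d\delta_{j-1}^{\alpha-d}\leq2r^\alpha.
\]
By \eqref{Mass}, every countable cover of $\Gamma$ by closed sets $U_n$ of diameter less than $1$ then satisfies
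\[
\frac23\leq\sum_n\mu(U_n)\lesssim\sum_n(\operatorname{diam}U_n)^\alpha.
\]
Hence $\mathcal H^\alpha(\Gamma)>0$, and Theorem~\ref{MainThm} is proved. \hfill$\Box$

\begin{remark}
The case $\alpha=d$ needs no separate argument. There $\delta_j=\rho_j$, every $F_j$ is the whole cube, $\mu$ is Lebesgue measure, and \eqref{Mass} says that $\Gamma$ fills at least two thirds of the torus.
\end{remark}

\end{document}
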